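# Hilbert's twenty-first problem for $\mathbf B_e$-representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which $\mathbf B_e$-representations of the Galois group of a $p$-adic field come from $p$-adic representations after a finite extension of the base field and of the coefficients. The only obstruction is a filtration that destabilizes all the Galois-stable lattices at once, and it already occurs in rank two.

As a consequence, every $\mathbf B_e$-representation is a direct summand of one that comes from a $p$-adic representation. In the multiplicity-free case, we also solve the problem without extending any field.

**Contents.** Introduction. I. Reminders and complements. II. Positive filtrations. III. Construction of étale lattices. IV. Applications to $p$-adic representations. Appendix A. List of notation.

## Introduction

Throughout, $K\subset\overline{\mathbf Q}_p$ is a finite extension of $\mathbf Q_p$ and $G_K$ is its absolute Galois group. We use Fontaine's rings $\mathbf B_{\rm dR}^+$, $\mathbf B_{\rm dR}=\mathbf B_{\rm dR}^+[1/t]$ and $\mathbf B_e=\mathbf B_{\rm cris}^{\varphi=1}$. Tensor products without a subscript are taken over $\mathbf Q_p$.

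### $\mathbf B_e$-representations and $p$-adic representations

By [Be08b], a $(\varphi,\Gamma_K)$-module $\mathbf D$ over the Robba ring amounts to two pieces of data (see chapter I for the definitions):

1. a $\mathbf B_e$-representation $M$, which corresponds to $\mathbf D[1/t]$;
2. a $G_K$-stable $\mathbf B_{\rm dR}^+$-lattice $\Lambda$ in $M_{\rm dR}=\mathbf B_{\rm dR}\otimes_{\mathbf B_e}M$.

We say that $M$ is *étale* if $M\simeq\mathbf B_e\otimes V$ for some $p$-adic representation $V$. This article deals with the following question: which $\mathbf B_e$-representations are étale?

In the language of [FF18], we are given an equivariant bundle on the Fargues–Fontaine curve minus a point, and we want to extend it equivariantly to a bundle that is trivial. This is the analogue of Hilbert's twenty-first problem, which asks for a logarithmic extension of a connection to a trivial bundle on $\mathbf P^1$ (see [AB94] and [EH01]).

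When $M_{\rm dR}$ is trivial, the question becomes, by [CF00], that of the existence of an admissible filtration. This was studied, with prescribed weights, by Fontaine and Rapoport [FR05] and by Breuil and Schneider [BS07]. In general, one knows how to reach an étale object by means of successive extensions (see [Li08]). We know of no earlier criterion beyond the de Rham case.

If $\operatorname{Fil}$ is a decreasing filtration of $M$ by subrepresentations and $\Lambda$ is a stable lattice, we set
$$\deg(\operatorname{Fil},\Lambda)=\sum_i i\cdot\deg\operatorname{gr}^i(M,\Lambda).$$
If $(M,\Lambda)$ comes from a $p$-adic representation, this number is $\leqslant0$ for every filtration. Our main result says that, up to a finite extension, the two quantifiers can be exchanged.

**Theorem A.** *For a $\mathbf B_e$-representation $M$ of $G_K$, the following are equivalent:*

1. *there is a nonzero representation $U$ of $G_K$ with finite image such that $M\otimes U$ is étale;*
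2. *there are a finite extension $L/K$ and an $L$-linear representation $V$ of $G_L$ such that $L\otimes M\simeq\mathbf B_e\otimes V$, compatibly with $L$ and $G_L$;*
3. *for every filtration $\operatorname{Fil}$ of $M$, there is a stable lattice $\Lambda$ such that $\deg(\operatorname{Fil},\Lambda)\leqslant0$.*

We then say that $M$ is *potentially étale*. Condition (3) only involves objects defined over $K$, and we show that it reduces to a condition on finitely many subrepresentations of $M$.

### Applications

Every $M$ has a canonical lattice, the analogue of Deligne's extension [De70], whose degree we denote by $\deg_0(M)$. The next result contains the analogues of Plemelj's theorem and of Bolibruch's counterexample.

**Theorem B.** *If $M_{\rm dR}$ is semisimple, then $M$ is potentially étale. If $M_{\rm dR}$ is indecomposable, then $M$ is potentially étale if and only if*
$$\deg_0(N)/\operatorname{rk}N\leqslant\deg_0(M)/\operatorname{rk}M$$
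*for every nonzero subrepresentation $N$. There is an extension of $\mathbf B_e$ by $\mathbf B_e(2)$ that is not potentially étale.*

The obstruction disappears when we are allowed to add a direct summand.

**Theorem C.** *Every $\mathbf B_e$-representation of $G_K$ is a direct summand of $\mathbf B_e\otimes V$ for some $p$-adic representation $V$ of $G_K$.*

Thus, for every $(\varphi,\Gamma_K)$-module $\mathbf D$, the module $\mathbf D[1/t]$ is a direct summand of some $\mathbf D^\dagger_{\rm rig}(V)[1/t]$.

Over $K$ itself, there is a further obstruction, of an arithmetic nature. We determine it in a case that covers all $M$ whose Sen weights are pairwise distinct modulo $\mathbf Z$.

**Theorem D.** *Suppose that $M_{\rm dR}$ is a direct sum of pairwise non-isomorphic simple representations. Then $M$ is étale if and only if, for every indecomposable direct summand $N$ of $M$, the integer $\deg_0(N)$ is divisible by the gcd of the dimensions of the simple summands of $N_{\rm dR}$.*

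Outside of this case, we answer the question only up to the finite extension of Theorem A, and we do not obtain a criterion over $K$ itself.

Besides the results recalled in chapter I, the proofs use three known ideas. The first is to modify a $(\varphi,\Gamma_K)$-module by means of a filtration and to read off its slopes from its subobjects, as in [Be08a, §§II and IV]. The second is the uncrossing of a dual solution of a linear program [EG77]. The third is the use of a family of subspaces of which only a few can be in special position with respect to any given subspace, as in the subspace designs of [GX13].

## I. Reminders and complements

We view $\overline{\mathbf Q}_p$ as a subfield of $\mathbf B_{\rm dR}^+$. We write $K_\infty=K(\mu_{p^\infty})$ and $\Gamma_K=\operatorname{Gal}(K_\infty/K)$. The cyclotomic character $\chi$ has Sen weight $1$. All filtrations are indexed by $\mathbf Z$, decreasing, exhaustive and separated.

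### I.1. $\mathbf B_e$-representations and their lattices

A *$\mathbf B_{\rm dR}$-representation* is a finite-dimensional $\mathbf B_{\rm dR}$-vector space with a semilinear action of $G_K$, which contains a stable $\mathbf B_{\rm dR}^+$-lattice on which the action is continuous. The morphisms between two such objects form a finite-dimensional $K$-vector space. A *$\mathbf B_e$-representation* is a free $\mathbf B_e$-module $M$ of finite rank with a semilinear action of $G_K$, such that $M_{\rm dR}$ is a $\mathbf B_{\rm dR}$-representation.

We use the following facts from [FF18, §§6.5 and 10.1]. The ring $\mathbf B_e$ is a principal ideal domain, and $E\otimes\mathbf B_e$ is a domain for every finite extension $E/\mathbf Q_p$. The only $G_K$-stable ideals of $\mathbf B_e$ are $0$ and $\mathbf B_e$. Stable submodules are therefore saturated, and the $\mathbf B_e$-representations form an abelian category. The map $N\mapsto N_{\rm dR}$ is injective on the subrepresentations of $M$, and it respects sums and intersections.

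A pair $(M,\Lambda)$ defines a vector bundle on the Fargues–Fontaine curve, whose degree we denote by $\deg(M,\Lambda)$. The degree is additive in exact sequences of pairs, and
$$\deg(M,\Lambda')=\deg(M,\Lambda)+\operatorname{length}(\Lambda'/\Lambda)\quad\text{if }\Lambda\subset\Lambda'.$$
If $N\subset M$, we write $\deg(N,\Lambda)$ for $\deg(N,\Lambda\cap N_{\rm dR})$. A stable lattice $\Lambda$ is *étale* if $(M,\Lambda)\simeq(\mathbf B_e\otimes V,\mathbf B_{\rm dR}^+\otimes V)$ for a $p$-adic representation $V$, in which case $V=M\cap\Lambda$.

**Theorem I.1.1.** *A stable lattice $\Lambda$ is étale if and only if $\deg(M,\Lambda)=0$ and $\deg(N,\Lambda)\leqslant0$ for every subrepresentation $N$. If a finite extension $E$ of $\mathbf Q_p$ acts on $(M,\Lambda)$, commuting with $G_K$, it is enough to consider the $N$ that are stable under $E$.*

Indeed, a bundle is trivial if and only if it is semistable of slope $0$ ([FF18, théorème 8.2.10]; see also [Ke04] and [Be08b]). Its Harder–Narasimhan filtration is canonical, hence stable under $G_K$ and $E$.

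### I.2. The canonical lattice

Choose a set of representatives of $\mathbf Q_p/\mathbf Z$ containing $0$. Let $\Xi$ be the set of $\alpha\in\overline{\mathbf Q}_p$ such that the average of the conjugates of $\alpha$ over $\mathbf Q_p$ is one of these representatives. Then $\Xi$ is a set of representatives of $\overline{\mathbf Q}_p/\mathbf Z$, stable under $G_{\mathbf Q_p}$. The *weights* of a stable lattice $\Lambda$ are the Sen weights of $\Lambda/t\Lambda$.

The next proposition is the Galois version of classical results of Levelt [Le61] and Deligne [De70].

**Proposition I.2.1.** *Let $X$ be a $\mathbf B_{\rm dR}$-representation.*

1. *There is a unique stable lattice $\Lambda_0(X)$ whose weights are in $\Xi$. The functor $\Lambda_0$ is exact and commutes with restriction to open subgroups.*
2. *The formula $\Lambda=\sum_jt^{-j}\Lambda_0(X^j)$ gives a bijection between the filtrations $(X^j)$ of $X$ by subrepresentations and the stable lattices. The number of weights of $\Lambda$ in $\Xi-j$ is $\dim X^j/X^{j+1}$.*
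3. *If $Y\subset X$ is a subrepresentation, then $\Lambda\cap Y$ corresponds to the filtration $(Y\cap X^j)$.*

*Proof.* Let $\Lambda$ be a stable lattice. By [Fo04, §3], we have functorially $\Lambda=\mathbf B_{\rm dR}^+\otimes_{K_\infty[\![t]\!]}D^+$, where $D^+$ is a free $K_\infty[\![t]\!]$-module with an action of $\Gamma_K$. The Lie algebra of $\Gamma_K$ acts by a $K_\infty$-linear operator $\nabla$, which satisfies $\nabla(tx)=t(\nabla+1)x$ and reduces to Sen's operator modulo $t$. The space $D=D^+[1/t]$ does not depend on $\Lambda$.

If $Q\in K_\infty[T]$ is irreducible, then $Q(\nabla)$ is bijective on $t^iD^+/t^{i+1}D^+$ for all but finitely many $i$. It is therefore bijective on $t^aD^+$ and on $D/t^{-a}D^+$ for $a\gg0$. Hence the $Q$-primary part $D_Q$ of $D$ is finite-dimensional, and that of $D^+/tD^+$ is $(D_Q\cap D^+)/(D_Q\cap tD^+)$.

Let $\mathcal D(X)$ be the sum of the $D_Q$ for which the roots of $Q$ are in $\Xi$, and let $\mathcal D^j=\mathcal D(X)\cap t^jD^+$. These spaces are stable under $\Gamma_K$. The sum of all the $D_Q$ is $\bigoplus_jt^{-j}\mathcal D(X)$, so that
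$$D^+/tD^+=\bigoplus_jt^{-j}(\mathcal D^j/\mathcal D^{j+1}).$$
If $(e_k)$ is a basis of $\mathcal D(X)$ adapted to $(\mathcal D^j)$, with jumps $j_k$, then $(t^{-j_k}e_k)$ is a basis of $D^+$ by Nakayama's lemma. In particular $X=\mathbf B_{\rm dR}\otimes_{K_\infty}\mathcal D(X)$. The functor $\mathcal D$ is left exact and preserves dimensions, so it is exact.

Set $\Lambda_0(X)=\mathbf B_{\rm dR}^+\otimes_{K_\infty}\mathcal D(X)$ and $X^j=\mathbf B_{\rm dR}\otimes_{K_\infty}\mathcal D^j$. The above gives (2), as well as the existence, uniqueness and exactness in (1). Compatibility with restriction follows from uniqueness. For (3), take a basis adapted both to $(\mathcal D^j)$ and to $\mathcal D(Y)$. ∎

We set $\deg_0(M)=\deg(M,\Lambda_0(M_{\rm dR}))$. By (1), this is additive in exact sequences. By (3), we have the following extension of the slope computation of [Be08a, §IV.2].

**Corollary I.2.2.** *If $\Lambda$ corresponds to the filtration $(X^j)$ of $M_{\rm dR}$ and $N\subset M$ is a subrepresentation, then*
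$$\deg(N,\Lambda)=\deg_0(N)+\sum_jj\cdot\dim\frac{N_{\rm dR}\cap X^j}{N_{\rm dR}\cap X^{j+1}}.$$
*In particular, for $\Lambda=\Lambda_0(M_{\rm dR})+t^{-h}\Lambda_0(Y)$ with $h\geqslant0$, we have $\deg(N,\Lambda)=\deg_0(N)+h\dim(Y\cap N_{\rm dR})$.*

Let $J_2$ be the extension of $\mathbf Q_p$ by $\mathbf Q_p$ given by $\log\chi$, and let $J_d=\operatorname{Sym}^{d-1}J_2$. We recall Fontaine's classification [Fo04, théorème 3.19].

**Theorem I.2.3.** *Every $\mathbf B_{\rm dR}$-representation is a direct sum of representations $S\otimes J_d$ with $S$ simple. Two simple representations are isomorphic if and only if they have a common weight modulo $\mathbf Z$.*

The nilpotent part of $\nabla$ on $\mathcal D(X)$ defines a functorial nilpotent endomorphism of $X$, whose kernel on $S\otimes J_d$ is $S$. This has two consequences. First, $X$ is semisimple if and only if Sen's operator for $\Lambda_0(X)$ is semisimple. Second, every nonzero subrepresentation of $S\otimes J_d$ contains $S$. By induction on $d$, *the subrepresentations of an indecomposable representation form a finite chain*.

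### I.3. Extension of the base field and of the coefficients

If $L/K$ is finite, let $\mathcal C_L$ be the category of objects $\overline{\mathbf Q}_p\otimes_EN_E$, where $E/\mathbf Q_p$ is finite and $N_E$ is a $\mathbf B_e$-representation of $G_L$ with a commuting action of $E$. It is abelian and $\overline{\mathbf Q}_p$-linear, with finite-dimensional spaces of morphisms. On this category, we define
$$\operatorname{rk}=\frac{\operatorname{rk}_{\mathbf B_e}N_E}{[E:\mathbf Q_p]}\quad\text{and}\quad\deg_0=\frac{\deg_0(N_E)}{[E:\mathbf Q_p]}.$$
The rank is an integer because $E\otimes\mathbf B_e$ is a domain, so it bounds the length.

Fix a $\mathbf B_e$-representation $M$ of $G_K$ and let $\overline M=\overline{\mathbf Q}_p\otimes M$.

**Lemma I.3.1.** *There is a finite Galois extension $F/\mathbf Q_p$ containing $K$ such that, for every finite $L/F$, every subobject of $\overline M$ in $\mathcal C_L$ is stable under $G_F$.*

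*Proof.* Choose $F$ so that the length of $\overline M$ in $\mathcal C_F$ is maximal and, subject to this, so that the number of isomorphism classes of its Jordan–Hölder factors $S_i$ is minimal. We may assume that $L/\mathbf Q_p$ is Galois. The $S_i$ remain simple in $\mathcal C_L$, and no new isomorphisms appear between them. By Schur's lemma, $\operatorname{Hom}_{G_L}(S_i,S_j)=\operatorname{Hom}_{G_F}(S_i,S_j)$.

Let $M'\in\mathcal C_F$ have its factors among the $S_i$, and let $N\neq0$ be a subobject of $M'$ in $\mathcal C_L$. It contains the image of a nonzero $f\in\operatorname{Hom}_{G_L}(S_i,M')$ for some $i$. The finite group $\operatorname{Gal}(L/F)$ acts unipotently on this space, hence trivially. So $f(S_i)$ is stable under $G_F$. We pass to $M'/f(S_i)$ and conclude by induction on the length. ∎

We fix such an $F$, and let $\mathcal S$ be the set of subobjects of $\overline M$ in $\mathcal C_F$. Two groups act on $\mathcal S$: the group $G_K$ through $M$, and the group $G_{\mathbf Q_p}$ through the coefficients. By Galois descent, the elements fixed by both are the subrepresentations of $M$. The functions $\operatorname{rk}$ and $\deg_0$ are invariant. They take finitely many values on $\mathcal S$, since they are additive.

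If $\iota\in G_{\mathbf Q_p}$ and $N\in\mathcal S$, let $N_\iota\subset M_{\rm dR}$ be the $\mathbf B_{\rm dR}$-span of the image of $N$ under $a\otimes m\mapsto\iota(a)m$. If $N$ comes from $N_E$, the isomorphism $(E\otimes M)_{\rm dR}=\prod_{\iota:E\to\overline{\mathbf Q}_p}M_{\rm dR}$ identifies $(N_E)_{\rm dR}$ with $\prod_\iota N_\iota$. Hence $N\mapsto N_\iota$ respects sums and intersections, and $\dim N_\iota=\operatorname{rk}N$. For $g\in G_K$ and $\sigma\in G_{\mathbf Q_p}$, we have
$$(gN)_{g\iota}=g(N_\iota)\quad\text{and}\quad(\sigma N)_\iota=N_{\iota\sigma}.\tag{1}$$

## II. Positive filtrations

In this chapter, we describe the filtrations that can violate condition (3) of Theorem A, and we show that this condition is necessary.

### II.1. The degree of a filtration

Let $\operatorname{Fil}$ be a filtration of $M$ by subrepresentations, and let $a$ be such that $\operatorname{Fil}^a=M$. Summation by parts gives
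$$\deg(\operatorname{Fil},\Lambda)=a\deg(M,\Lambda)+\sum_{i>a}\deg(\operatorname{Fil}^i,\Lambda),$$
which is $\leqslant0$ if $\Lambda$ is étale. We write $\deg_0(\operatorname{Fil})$ for the value at the canonical lattice. If $Y\subset M_{\rm dR}$, the sum of the jumps of the induced filtration of $Y$ is
$$t_{\operatorname{Fil}}(Y)=a\dim Y+\sum_{i>a}\dim(Y\cap\operatorname{Fil}^i_{\rm dR}).$$
This formula shows that
$$t_{\operatorname{Fil}}\Big(\bigoplus_kY_k\Big)\geqslant\sum_kt_{\operatorname{Fil}}(Y_k),\tag{2}$$
with equality if and only if the filtration of $\bigoplus_kY_k$ is the direct sum of those of the $Y_k$.

**Definition II.1.1.** The filtration $\operatorname{Fil}$ is *positive* if $t_{\operatorname{Fil}}(M_{\rm dR})=0$ and $t_{\operatorname{Fil}}(Y)\geqslant0$ for every subrepresentation $Y$ of $M_{\rm dR}$.

By (2), it is enough to check the inequality for indecomposable $Y$.

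**Proposition II.1.2.** *If $\operatorname{Fil}$ is positive and $\Lambda$ corresponds to $(X^j)$, then*
$$\deg(\operatorname{Fil},\Lambda)=\deg_0(\operatorname{Fil})+\sum_jt_{\operatorname{Fil}}(X^j)\geqslant\deg_0(\operatorname{Fil}).$$
*If $\operatorname{Fil}$ is not positive, then $\deg(\operatorname{Fil},\Lambda)$ is not bounded below as $\Lambda$ varies.*

*Proof.* Take a basis of $M_{\rm dR}$ adapted to both filtrations, with jumps $(i_k,j_k)$, and let $b$ be such that $X^b=M_{\rm dR}$. By corollary I.2.2,
$$\deg(\operatorname{Fil},\Lambda)-\deg_0(\operatorname{Fil})=\sum_ki_kj_k=b\cdot t_{\operatorname{Fil}}(M_{\rm dR})+\sum_{j>b}t_{\operatorname{Fil}}(X^j).$$
This gives the first assertion. For the second, use the lattices $t^{\pm h}\Lambda_0(M_{\rm dR})$ if $t_{\operatorname{Fil}}(M_{\rm dR})\neq0$, and the lattices $\Lambda_0(M_{\rm dR})+t^{-h}\Lambda_0(Y)$ if $t_{\operatorname{Fil}}(Y)<0$, with $h\to\infty$. ∎

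Condition (3) of Theorem A is therefore equivalent to:

$(3')$ *every positive filtration of $M$ satisfies $\deg_0(\operatorname{Fil})\leqslant0$.*

**Lemma II.1.3.** *Let $\operatorname{Fil}$ be positive, and write $M_{\rm dR}=\bigoplus_kP_k$ with $P_k$ indecomposable. Then:*

1. *$t_{\operatorname{Fil}}(P_k)=0$ for all $k$, and $\operatorname{Fil}^i_{\rm dR}=\bigoplus_k(\operatorname{Fil}^i_{\rm dR}\cap P_k)$ for all $i$;*
2. *if $k\neq l$, every isomorphism $u:P_k\to P_l$ identifies the induced filtrations.*

*Proof.* We have $0=t_{\operatorname{Fil}}(M_{\rm dR})\geqslant\sum_kt_{\operatorname{Fil}}(P_k)\geqslant0$, which gives (1).

The filtration induced on the graph of $u$, transported to $P_k$, is the intersection of the filtration of $P_k$ with the pullback of that of $P_l$. Both of these have sum of jumps $0$. If they were different, the graph would have $t_{\operatorname{Fil}}<0$. ∎

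**Remark II.1.4.** Each $P_k$ has finitely many subrepresentations. By (1), only finitely many subrepresentations of $M$ occur in the positive filtrations.

### II.2. The obstruction

**Lemma II.2.1.** *If $\operatorname{Fil}$ is positive and $U$ is a representation of dimension $r$ with finite image, then $\operatorname{Fil}\otimes U$ is a positive filtration of $M\otimes U$, and $\deg_0(\operatorname{Fil}\otimes U)=r\deg_0(\operatorname{Fil})$.*

*Proof.* The degree can be computed on an open subgroup that acts trivially on $U$, which gives the second assertion.

By Hilbert's theorem 90, $\mathbf B_{\rm dR}\otimes U\simeq\mathbf B_{\rm dR}^r$. Hence $(M\otimes U)_{\rm dR}\simeq M_{\rm dR}^r$ as filtered representations. Let $P\subset M_{\rm dR}^r$ be indecomposable, with projections $f_1,\dots,f_r$. Its filtration is given by $P^i=\bigcap_kf_k^{-1}(\operatorname{Fil}^i_{\rm dR})$.

Let $f=\sum_ka_kf_k$ with $a_k\in K$, so that $f^{-1}(\operatorname{Fil}^i_{\rm dR})\supset P^i$. The inclusion is strict only if $P^i\neq P$ and $f$ maps the successor of $P^i$, in the chain of subrepresentations of $P$, into $\operatorname{Fil}^i_{\rm dR}$. This confines $(a_k)$ to a proper subspace of $K^r$. As $K$ is infinite, we can choose $f$ so that equality holds for all $i$. Taking $i\gg0$, we see that $f$ is injective. Hence $t_{\operatorname{Fil}\otimes U}(P)=t_{\operatorname{Fil}}(f(P))\geqslant0$. ∎

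**Proposition II.2.2.** *In Theorem A, (2) implies (1), with a representation $U$ that contains the trivial one, and (1) implies (3).*

*Proof.* If (2) holds, the projection formula gives $\mathbf B_e\otimes\operatorname{Ind}_{G_L}^{G_K}V\simeq M\otimes U$. Here $U=\operatorname{Ind}_{G_L}^{G_K}L$, with $G_L$ acting trivially on $L$.

If (1) holds, let $\Lambda$ be an étale lattice for $M\otimes U$ and let $\operatorname{Fil}$ be a positive filtration of $M$. By lemma II.2.1 and proposition II.1.2,
$$\dim U\cdot\deg_0(\operatorname{Fil})\leqslant\deg(\operatorname{Fil}\otimes U,\Lambda)\leqslant0.$$
This is $(3')$. ∎

## III. Construction of étale lattices

We now assume that $M\neq0$ satisfies $(3')$, and we prove (2). Linear programming first provides a rational combination of generic modifications that satisfies all the required inequalities. We then realize this combination by placing different modifications at the different embeddings of a large field. We write $n=\operatorname{rk}M$.

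### III.1. A linear program

Let $\mathcal P$ be a set of representatives for the isomorphism classes of indecomposable subrepresentations of $M_{\rm dR}$. It is finite by theorem I.2.3. For $P\in\mathcal P$, let $H_P=\operatorname{Hom}_{G_K}(P,M_{\rm dR})$.

If $Y$ is any $\mathbf B_{\rm dR}$-subspace of $M_{\rm dR}$, we say that $f\in H_P$ is *generic for $Y$* if $\dim f^{-1}(Y)$ is minimal. By considering a minor of the map $P\to M_{\rm dR}/Y$, we see that the non-generic $f$ are zeros of a nonzero polynomial on $H_P$, of degree $\leqslant n$ and with coefficients in $\mathbf B_{\rm dR}$. As $K$ is infinite, finitely many such conditions can be met at once. Note that $f$ is generic for $Y=0$ if and only if it is injective.

If $N\in\mathcal S$, formula (1) shows that $\dim f^{-1}(N_\iota)$ only depends on the image of $\iota$ in $\operatorname{Gal}(F/\mathbf Q_p)$. We set
$$d_f(N)=\frac1{[F:\mathbf Q_p]}\sum_{\iota\in\operatorname{Gal}(F/\mathbf Q_p)}\dim f^{-1}(N_\iota)\quad\text{and}\quad d_P(N)=\min_{f\in H_P}d_f(N).$$
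These functions take finitely many values, and by (1) they are invariant under $G_K$ and $G_{\mathbf Q_p}$.

A function $d$ on $\mathcal S$ is *supermodular* if
$$d(N)+d(N')\leqslant d(N+N')+d(N\cap N').$$
Each $d_f$ is supermodular. So is $d_P$, as one sees by choosing an $f$ that is generic for all the subspaces involved. For $\operatorname{rk}$ and $\deg_0$, equality holds. If a supermodular function attains its maximum at $N$ and $N'$, it also does so at $N+N'$ and $N\cap N'$.

**Proposition III.1.1.** *There are rational numbers $c$ and $c_P\geqslant0$ such that the function*
$$\phi=\deg_0+c\cdot\operatorname{rk}+\sum_{P\in\mathcal P}c_Pd_P$$
*satisfies $\phi(\overline M)=0$ and $\phi\leqslant0$ on $\mathcal S$.*

*Proof.* We first impose $\phi(M)=0$ and $\phi(N)\leqslant0$ only for the subrepresentations $N$ of $M$. This is a finite system of linear conditions with integer coefficients. Suppose that it has no solution. By Farkas' lemma, after clearing denominators, there are an integer $a$ and subrepresentations $N_1,\dots,N_s$, not necessarily distinct, such that
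$$an+\sum_i\operatorname{rk}N_i=0,\qquad a\deg_0(M)+\sum_i\deg_0(N_i)>0,$$
$$a\dim P+\sum_id_P(N_i)\geqslant0\quad\text{for all }P\in\mathcal P.$$

If two of the $N_i$ are not comparable, we replace them by their sum and their intersection. This preserves the three conditions and increases $\sum_i(\operatorname{rk}N_i)^2$. We can therefore assume that $N_1\supset\dots\supset N_s$.

Define a filtration by $\operatorname{Fil}^a=M$, $\operatorname{Fil}^{a+i}=N_i$ and $\operatorname{Fil}^{a+s+1}=0$. The first two conditions say that $t_{\operatorname{Fil}}(M_{\rm dR})=0$ and $\deg_0(\operatorname{Fil})>0$. The third implies that $t_{\operatorname{Fil}}(f(P))\geqslant0$ for every injective $f\in H_P$. Hence $\operatorname{Fil}$ is positive, which contradicts $(3')$.

The system thus has a rational solution. The resulting $\phi$ is supermodular on $\mathcal S$ and takes finitely many values, so there is a largest element of $\mathcal S$ at which it attains its maximum. This element is fixed by $G_K$ and $G_{\mathbf Q_p}$, so it comes from a subrepresentation of $M$. The maximum is therefore $0$. ∎

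### III.2. Subrepresentations in general position

A given $f$ need not be generic for all $N\in\mathcal S$. We replace $d_P$ by an average of many $d_f$. The error is small, and we show that it does no harm where $\phi$ vanishes.

**Proposition III.2.1.** *There are an integer $r$ and injective maps $f_{P,1},\dots,f_{P,r}\in H_P$ such that the function*
$$\psi=\deg_0+c\cdot\operatorname{rk}+\sum_{P\in\mathcal P}\frac{c_P}r\sum_{j=1}^rd_{f_{P,j}}$$
*satisfies $\psi(\overline M)=0$ and $\psi\leqslant0$ on $\mathcal S$.*

*Proof.* Let $\mathcal T$ be the set of $N\in\mathcal S$ such that $\phi(N)=0$. It contains $0$ and $\overline M$, and it is stable under sums and intersections. Choose a maximal chain $0=T_0\subset\dots\subset T_\ell=\overline M$ in $\mathcal T$. Choose also $\varepsilon>0$ such that $\phi\leqslant-\varepsilon$ outside of $\mathcal T$.

Let $C_P$ be the dimension of the space of polynomials of degree $\leqslant n$ on $H_P$, and take $r>n\sum_Pc_PC_P/\varepsilon$. We choose the $f_{P,j}$ so that:

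1. each of them is generic for all the $(T_i)_\iota$, and in particular is injective;
2. no nonzero polynomial of degree $\leqslant n$ vanishes at $C_P$ of them.

Both are nonempty open conditions. The second is the non-vanishing of finitely many determinants, so it also holds for polynomials with coefficients in $\mathbf B_{\rm dR}$.

By (2), for every subspace $Y$, fewer than $C_P$ of the $f_{P,j}$ fail to be generic for $Y$. Hence
$$\psi\leqslant\phi+\frac nr\sum_Pc_PC_P<\phi+\varepsilon,$$
and so $\psi<0$ outside of $\mathcal T$.

By (1), we have $\psi(T_i)=\phi(T_i)=0$. Let $N\in\mathcal T$ and $N_i=N\cap T_i$. The object $N_i+T_{i-1}$ belongs to $\mathcal T$ and lies between $T_{i-1}$ and $T_i$, so it is one of these two. Since $\psi$ is supermodular,
$$\psi(N_i)=\psi(N_i)+\psi(T_{i-1})\leqslant\psi(N_i+T_{i-1})+\psi(N_{i-1})=\psi(N_{i-1}).$$
It follows that $\psi(N)\leqslant\psi(0)=0$. ∎

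### III.3. Distribution among the embeddings

**Theorem III.3.1.** *In Theorem A, (3) implies (2).*

*Proof.* Write the function of proposition III.2.1 as
$$\psi=\deg_0+c\cdot\operatorname{rk}+\sum_{k=1}^sb_kd_{f_k},$$
where the $b_k\geqslant0$ are rational and $f_k$ is injective with image $Y_k$. Let $L/F$ be an unramified extension of degree $e>s$, such that $ec$ and the $eb_k$ are integers. It is Galois over $\mathbf Q_p$.

View $L\otimes M$ as a $\mathbf B_e$-representation of $G_L$, with $G_L$ acting trivially on $L$. Since $G_L$ fixes $\iota(L)=L$, the decomposition
$$(L\otimes M)_{\rm dR}=\prod_{\iota\in\operatorname{Gal}(L/\mathbf Q_p)}M_{\rm dR}$$
is $G_L$-equivariant. Above each element of $\operatorname{Gal}(F/\mathbf Q_p)$, there are $e$ indices $\iota$, which we number from $0$ to $e-1$. We set
$$\Lambda_\iota=\begin{cases}t^{-ec}\Lambda_0(M_{\rm dR})&\text{if $\iota$ has number }0,\\ \Lambda_0(M_{\rm dR})+t^{-eb_k}\Lambda_0(Y_k)&\text{if $\iota$ has number }k\in\{1,\dots,s\},\\ \Lambda_0(M_{\rm dR})&\text{otherwise.}\end{cases}$$
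The lattice $\Lambda=\prod_\iota\Lambda_\iota$ is stable under $L$ and $G_L$.

Let $N_L\subset L\otimes M$ be a subrepresentation stable under $L$. By lemma I.3.1, $N=\overline{\mathbf Q}_p\otimes_LN_L$ belongs to $\mathcal S$. Corollary I.2.2, applied over $L$, gives
$$\deg(N_L,\Lambda)=[L:\mathbf Q_p]\deg_0(N)+\sum_{\iota\in\operatorname{Gal}(F/\mathbf Q_p)}\Big(ec\operatorname{rk}N+\sum_keb_k\dim(Y_k\cap N_\iota)\Big).$$
The right-hand side is $[L:\mathbf Q_p]\,\psi(N)$. It is $\leqslant0$, and it vanishes for $N_L=L\otimes M$. By theorem I.1.1, $\Lambda$ is étale, and we take $V=(L\otimes M)\cap\Lambda$. ∎

Together with proposition II.2.2, this proves Theorem A.

## IV. Applications to $p$-adic representations

We now apply the criterion, and then return to the problem over $K$.

### IV.1. Two extreme cases

**Proposition IV.1.1.** *If $M_{\rm dR}$ is semisimple, then $M$ is potentially étale.*

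*Proof.* A positive filtration has a single jump on each simple summand of $M_{\rm dR}$. By lemma II.1.3, this jump is $0$ and the filtration is trivial. Hence $(3')$ holds. ∎

**Proposition IV.1.2.** *Suppose that $M_{\rm dR}$ is indecomposable, and let $\mu=\deg_0(M)/\operatorname{rk}M$. Then $M$ is potentially étale if and only if $\deg_0(N)\leqslant\mu\operatorname{rk}N$ for every subrepresentation $N$.*

*Proof.* Let $\operatorname{Fil}$ be a filtration with $\operatorname{Fil}^a=M$ and $t_{\operatorname{Fil}}(M_{\rm dR})=0$. Write $n=\operatorname{rk}M$ and $n_i=\operatorname{rk}\operatorname{Fil}^i$. The subrepresentations of $M_{\rm dR}$ form a chain, so if $Y$ is one of them, of dimension $y$, then
$$t_{\operatorname{Fil}}(Y)=\sum_{i>a}\big(\min(y,n_i)-yn_i/n\big)\geqslant0.$$
Thus $\operatorname{Fil}$ is positive. Moreover $\deg_0(\operatorname{Fil})=\sum_{i>a}(\deg_0(\operatorname{Fil}^i)-\mu n_i)$, so the stated inequalities imply $(3')$. For the converse, use the filtration with jump $n-\operatorname{rk}N$ on $N$ and jump $-\operatorname{rk}N$ on $M/N$. ∎

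**Example IV.1.3.** Identify $\mathbf B_e(2)$ with $t^2\mathbf B_e\subset\mathbf B_{\rm dR}$, and consider the fundamental exact sequence of Banach representations
$$0\to\mathbf Q_p(2)\to(\mathbf B_{\rm cris}^+)^{\varphi=p^2}\to\mathbf B_{\rm dR}^+/t^2\to0.$$
By Tate duality, $H^2(G_K,\mathbf Q_p(2))=0$. The class of $\log\chi$ therefore lifts to a continuous cocycle $z$ with values in $(\mathbf B_{\rm cris}^+)^{\varphi=p^2}\subset t^2\mathbf B_e\cap\mathbf B_{\rm dR}^+$. Let $M=t^2\mathbf B_e\oplus\mathbf B_e\cdot m$, with $g(m)=m+z(g)$.

By [Ta67], $\log\chi$ is nonzero in $H^1(G_K,\mathbf C_p)$, and $H^0(G_K,\mathbf B_{\rm dR}/\mathbf B_{\rm dR}^+)=0$. So $z$ is not a coboundary in $\mathbf B_{\rm dR}^+$, nor in $\mathbf B_{\rm dR}$. Hence $M_{\rm dR}$ is indecomposable.

The canonical lattice of $\mathbf B_e(2)$ is $t^{-2}$ times its étale lattice. We get $\deg_0(\mathbf B_e(2))=2$ and $\mu=1$, so that $M$ is not potentially étale. This completes the proof of Theorem B.

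### IV.2. Direct summands

Let $\|\operatorname{Fil}\|$ denote the largest absolute value of a jump of $\operatorname{Fil}$. We construct an étale object whose nontrivial positive filtrations all have negative degree.

**Lemma IV.2.1.** *Given $M$, there is an étale $M'$ such that:*

1. *every indecomposable summand of $M_{\rm dR}$ is isomorphic to a summand of $M'_{\rm dR}$;*
2. *every positive filtration of $M'$ satisfies $\deg_0(\operatorname{Fil})\leqslant-\|\operatorname{Fil}\|$.*

*Proof.* Let $\alpha\in\Xi$ be a weight of $\Lambda_0(M_{\rm dR})$. For $k\gg0$, the group $G_{K(\mu_{p^k})}$ acts on $\mathbf Q_p(\alpha)$ by $\exp(\alpha\log\chi)$. Let $W$ be the sum over all such $\alpha$ of the induced representations of $G_K$. Its Sen operator is semisimple, with eigenvalues the conjugates of the $\alpha$, which lie in $\Xi$. Hence $\mathbf B_{\rm dR}\otimes W$ is a direct sum of simple representations $S$, and $\mathbf B_{\rm dR}^+\otimes W=\bigoplus_S\Lambda_0(S)$. By theorem I.2.3, every simple subquotient of $M_{\rm dR}$ occurs among the $S$.

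We have $H^1(G_K,\mathbf Q_p(-1))\neq0$ and $H^1_g(G_K,\mathbf Q_p(-1))=0$ by [BK90, example 3.9]. Let $V_0$ be a nonsplit extension of $\mathbf Q_p$ by $\mathbf Q_p(-1)$. It remains nonsplit over $\mathbf B_{\rm dR}$, so that $\mathbf B_{\rm dR}\otimes V_0\simeq\mathbf B_{\rm dR}\otimes J_2$. Set
$$V'=\bigoplus_{d=1}^{\operatorname{rk}M}W\otimes\operatorname{Sym}^{d-1}V_0\quad\text{and}\quad M'=\mathbf B_e\otimes V'.$$
Then $M'_{\rm dR}$ is the direct sum of the representations $P=S\otimes\operatorname{Sym}^{d-1}V_0\simeq S\otimes J_d$. This gives (1).

The étale lattice $\mathbf B_{\rm dR}^+\otimes V'$ is the direct sum of the lattices $\Lambda_0(S)\otimes\operatorname{Sym}^{d-1}V_0$. Such a lattice has $\dim S$ weights in each of $\Xi,\Xi-1,\dots,\Xi-d+1$. By proposition I.2.1, the corresponding filtration of $P$ runs through all the subrepresentations of $P$. If $\operatorname{Fil}$ is positive, proposition II.1.2 and lemma II.1.3 therefore give
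$$\deg_0(\operatorname{Fil})\leqslant-\sum_P\sum_{Y\subset P}t_{\operatorname{Fil}}(Y),$$
where every $t_{\operatorname{Fil}}(Y)$ is $\geqslant0$.

Choose a summand $P$ having a jump $i$ with $|i|=\|\operatorname{Fil}\|$. Let $Y=P\cap\operatorname{Fil}^i_{\rm dR}$ if $i\geqslant0$, and $Y=P\cap\operatorname{Fil}^{i+1}_{\rm dR}$ if $i<0$. Since $t_{\operatorname{Fil}}(P)=0$, we have $t_{\operatorname{Fil}}(Y)\geqslant|i|$ in both cases. This gives (2). ∎

**Theorem IV.2.2.** *For $r\gg0$, the representation $M\oplus(M')^r$ is potentially étale. In particular, $M$ is a direct summand of an étale $\mathbf B_e$-representation of $G_K$.*

*Proof.* Let $r$ be at least $1$ and at least the sum of the $|\deg_0|$ of the Jordan–Hölder factors of $M$. Every filtration of $M$ then satisfies $\deg_0(\operatorname{Fil})\leqslant r\|\operatorname{Fil}\|$.

By (1) of lemma II.1.3, a positive filtration of $M\oplus(M')^r$ is the direct sum of a positive filtration $\operatorname{Fil}_0$ of $M$ and of positive filtrations $\operatorname{Fil}_1,\dots,\operatorname{Fil}_r$ of $M'$. By (2) of the same lemma and (1) of lemma IV.2.1, we have $\|\operatorname{Fil}_0\|\leqslant\|\operatorname{Fil}_k\|$ for all $k$. Hence
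$$\sum_{k=0}^r\deg_0(\operatorname{Fil}_k)\leqslant r\|\operatorname{Fil}_0\|-\sum_{k=1}^r\|\operatorname{Fil}_k\|\leqslant0,$$
which is $(3')$.

By theorem III.3.1 and proposition II.2.2, $(M\oplus(M')^r)\otimes U$ is étale for some $U$ with finite image that contains the trivial representation. It has $M$ as a direct summand. ∎

This proves Theorem C.

### IV.3. The multiplicity-free case

Suppose that $M_{\rm dR}=\bigoplus_{i\in I}X_i$, where the $X_i$ are simple and pairwise non-isomorphic, and let $n_i=\dim X_i$. The subrepresentations of $M_{\rm dR}$ are the partial sums. Each subrepresentation $N$ of $M$ thus determines a subset $I(N)$ of $I$.

**Theorem IV.3.1.** *The representation $M$ is étale if and only if $\gcd_{i\in I(N)}n_i$ divides $\deg_0(N)$ for every indecomposable direct summand $N$ of $M$.*

*Proof.* By proposition I.2.1, the stable lattices are the $\Lambda_h=\bigoplus_it^{-h_i}\Lambda_0(X_i)$ with $h\in\mathbf Z^I$, and
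$$\deg(N,\Lambda_h)=\deg_0(N)+\sum_{i\in I(N)}h_in_i.$$
If $\Lambda_h$ is étale and $M=N\oplus N'$, the degrees of $N$ and $N'$ are $\leqslant0$ and add up to $0$. They both vanish, so the condition is necessary.

For the converse, write $i\preceq j$ if every $I(N)$ containing $j$ contains $i$. The sets $I(N)$ are stable under unions and intersections, so they are exactly the lower sets of this preorder. An object $N$ is a direct summand if and only if $I(N)$ is also an upper set. The indecomposable summands therefore correspond to the connected components of $I$. By hypothesis, we can choose $h$ so that $\deg(N,\Lambda_h)=0$ for every direct summand $N$.

Let $\theta_i=\#\{j:j\preceq i\}-\#\{j:i\preceq j\}$. If $J$ is a lower set, then
$$\sum_{i\in J}\theta_i=-\#\{(i,j):i\in J,\ j\notin J,\ i\preceq j\}.$$
This is $0$ if $J$ is an upper set, and negative otherwise. Replace $h_i$ by $h_i+k\theta_i/n_i$, where $k$ is a large common multiple of the $n_i$. The direct summands keep degree $0$, and the finitely many other subrepresentations acquire negative degree. The new lattice is étale by theorem I.1.1. ∎

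This proves Theorem D.

**Example IV.3.2.** Take $K=\mathbf Q_p$ and $E=\mathbf Q_p(\sqrt p)$. Consider the $(\varphi,\Gamma_K)$-module of rank one with coefficients in $E$ given by
$$\varphi(m)=\sqrt p\cdot m\quad\text{and}\quad\gamma(m)=\exp\big(p^2\sqrt p\,\log\chi(\gamma)\big)\cdot m.$$
Forgetting the action of $E$, we get a pair $(M,\Lambda)$ of rank $2$ and odd degree. Its weights $\pm p^2\sqrt p$ are conjugate over $\mathbf Q_p$, so $M_{\rm dR}$ is simple and every stable lattice has odd degree. Thus $M$ is not étale, although it is potentially étale by proposition IV.1.1. The finite extension in Theorem A cannot be omitted.

## Appendix A. List of notation

The main notation is listed by the paragraph in which it is introduced.

I.1: $M_{\rm dR}$, $\deg(N,\Lambda)$.

I.2: $\Xi$, $\Lambda_0$, $\mathcal D(X)$, $\deg_0$, $J_d$.

I.3: $\mathcal C_L$, $\overline M$, $F$, $\mathcal S$, $N_\iota$.

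II.1: $\deg(\operatorname{Fil},\Lambda)$, $\deg_0(\operatorname{Fil})$, $t_{\operatorname{Fil}}$.

III.1: $\mathcal P$, $H_P$, $d_f$, $d_P$, $\phi$.

III.2: $\psi$, $\mathcal T$.

IV.2: $\|\operatorname{Fil}\|$.

IV.3: $I(N)$.
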